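\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Dlin}{\Delta_{\mathrm{lin}}}

\title[Computation broadcast, prime fields and non-linear codes]{Generic computation broadcast, prime fields and non-linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In linear computation broadcast, a server holding $d$ field elements sends one message, from which each user must recover some linear forms with the help of others that it already knows. Yao and Jafar proved that, over extensions of large degree and with many users, codes linear over the prime subfield are asymptotically optimal for almost all instances. We show that over large prime fields the opposite holds. For almost all instances with many users, no linear code, of any block length, is appreciably shorter than one which reveals all the data to every user. Non-linear codes can be shorter by a factor greater than $d/4$, and a factor greater than $d$ never occurs. The lower bound combines the submodularity of rank with a multiplicity estimate obtained from the Frobenius map. We also find the exact linear rate of a generic instance with $d=3$, and show that the speed of convergence in the number of users must deteriorate with $d$.
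\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\F$ is a finite field with $q$ elements and characteristic $p$. The case of main interest is $q=p$.

Linear computation broadcast \cite{SJ,YJ} is the extension of index coding \cite{BBJK} in which both the side information and the demands are arbitrary linear forms. Let $E$ be an $\F$-vector space of dimension $d$, whose elements we regard as linear forms in the data $x\in E^*$. Fix integers
\[
s\geq 1,\qquad m\geq 1,\qquad u=s+m<d .
\]
An \emph{instance} with $K$ users is a list of subspaces
\[
V_k\subset U_k\subset E,\qquad \dim V_k=s,\quad \dim U_k=u,\qquad 1\leq k\leq K.
\]
User $k$ knows the restriction $x|_{V_k}$ and wants $x|_{U_k}$. Thus it has $s$ forms and asks for $m$ more. In a \emph{random instance} the flags $V_k\subset U_k$ are independent and uniformly distributed.

A \emph{code} of block length $L$ is a map $\Phi$ from $(E^*)^L$ onto a set $\Sigma$ such that, for every $k$, the pair $(\Phi(x),x|_{V_k})$ determines $x|_{U_k}$. Restrictions are taken in each of the $L$ components. The \emph{rate} of the code is $L^{-1}\log_q|\Sigma|$. Taking infima of rates over all block lengths, we obtain:
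\begin{itemize}
\item $\Delta$, when all codes are allowed;
\item $\Delta_{\F_0}$, when $\Phi$ must be linear over a subfield $\F_0\subset\F$;
\item $\Dlin=\Delta_{\F}$, the rate of vector linear codes.
\end{itemize}
If $q\geq K$, then
\begin{equation}\label{eq trivial}
m\leq\Delta\leq\Delta_{\F_0}\leq\Dlin\leq d-s .
\end{equation}
The last bound comes from a code which ignores the demands and lets every user recover the whole of $x$.

Since everything in the problem is linear, one may hope that non-linear codes are needed only for exceptional instances.

\begin{ques}\label{ques main}
Are linear codes close to optimal for almost all instances over a large field? If they are not, what rate do they reach, and how much do they lose?
\end{ques}

\subsubsection*{Known results}
Vector linear codes are optimal for every instance with two users \cite{SJ} or three users \cite{YJ3}. For larger systems, specially designed networks and index coding problems on which non-linear codes do better have been known since \cite{DFZ}. In index coding with $d$ messages, Lubetzky and Stav \cite{LS} obtained a factor $d^{1-\varepsilon}$ over binary linear codes, by means of codes that are linear in another characteristic. Blasiak, Kleinberg and Lubetzky \cite{BKL} obtained a small power of $d$ over vector linear codes in all characteristics. These results do not concern random instances.

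The closest earlier work is that of Yao and Jafar \cite{YJ}. They proved that for $K\geq d$ and $q=p^\nu$, with $p$ fixed and $\nu\to\infty$, the optimal rate of a random instance tends in probability to
\[
\frac{dm}{u}.
\]
Their codes use the asymptotic interference alignment of Cadambe and Jafar \cite{CJ} and are linear over $\F_p$. In this sense Question \ref{ques main} has a positive answer for extensions of large degree. The construction needs $\nu$ to be large and gives nothing over a prime field.

\subsubsection*{Our results}
We answer Question \ref{ques main} over prime fields when the number of users is large. The main theorem says that the trivial upper bound in \eqref{eq trivial} is asymptotically the true linear rate. It holds for all block lengths at once, and over any subfield of bounded index.

\begin{thrmx}\label{thm linear}
Let $\F_0\subset\F$ be a subfield with $[\F:\F_0]=n$. Put $N=nud$ and $D=\lfloor K^{1/N}\rfloor$. With probability at least $1-KD/|\F_0|$, a random instance satisfies
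\[
\Delta_{\F_0}\geq (d-s)\Big(1-\frac{Nu}{mD}\Big).
\]
\end{thrmx}

To measure the loss we need good codes over prime fields. The alignment scheme of \cite{YJ} can be carried out there, at the price of linearity.

\begin{thrmx}\label{thm nonlinear}
Fix $d,s,m,K$ and $\varepsilon>0$. With probability tending to $1$ as $q\to\infty$ through arbitrary prime powers, a random instance has a code of block length one and rate at most $dm/u+\varepsilon$.
\end{thrmx}

\begin{corx}\label{cor gap}
Consider random instances over $\F_p$. The following assertions hold with probability tending to $1$ as $p\to\infty$, all other parameters being fixed.
\begin{enumerate}
\item If $K$ is large enough in terms of $d$ and $\varepsilon>0$, then
\[
d-s-\varepsilon\leq\Dlin\leq d-s,\qquad \Delta\leq \frac{dm}{u}+\varepsilon .
\]
\item If $d\geq3$, $m=1$, $s=\lfloor d/2\rfloor$ and $K\geq d^{4d^2}$, then
\[
\Dlin>\frac d4\,\Delta .
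\]
\end{enumerate}
\end{corx}

\begin{rmk}
Every instance has $\Delta\geq1$ and $\Dlin\leq d$. So the loss in (2), which occurs for almost all instances, is within a factor $4$ of the largest possible one.
\end{rmk}

The error term in Theorem \ref{thm linear} decays like a small power of $K$. Our last result shows that the exponent has to depend on $d$, and gives the exact linear rate in the smallest dimension.

\begin{thrmx}\label{thm speed}
Let $m=1$, $s=d-2$ and $K\geq2$. With probability tending to $1$ as $q\to\infty$, a random instance satisfies:
\begin{enumerate}
\item $\Dlin=2-\dfrac1{K-1}$, if $d=3$;
\item $\Dlin\leq 2-c_d\,K^{-2/(d-1)}$, for any $d\geq3$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{thrmx}

\begin{rmk}
For $d=3$ and $K=4$, almost all instances over a large prime field therefore have $\Dlin=5/3$ and $\Delta\leq3/2+o(1)$. By \cite{YJ3}, no gap is possible with fewer users.

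We do not determine $\Dlin$ for a given finite $K$ when $d\geq4$. We also do not know whether polynomially many users suffice in Corollary \ref{cor gap}(2).
\end{rmk}

\subsection*{Organization}
Section \ref{sec pre} collects elementary facts on linear codes and on vanishing orders. Theorem \ref{thm linear} is proved in Section \ref{sec linear}. Section \ref{sec nonlinear} constructs the non-linear codes and deduces Corollary \ref{cor gap}. Section \ref{sec speed} contains the proof of Theorem \ref{thm speed}.

\section{Preliminaries}\label{sec pre}

Let $\Phi$ be an $\F_0$-linear map on $(E^*)^L$ with kernel $B$, and let $n=[\F:\F_0]$. Then $\Phi$ is a code if and only if, for every $k$,
\begin{equation}\label{eq decode}
x\in B,\quad x|_{V_k}=0\quad\Longrightarrow\quad x|_{U_k}=0 .
\end{equation}
Its rate is $d-\dim_{\F_0}B/(nL)$.

\begin{rmk}
Suppose that \eqref{eq decode} fails and that $x$ is uniformly distributed. Given $\Phi(x)$ and $x|_{V_k}$, the value $x|_{U_k}$ is uniform on a coset of a non-zero group. Any decoder for user $k$ then errs with probability at least $1/2$. Hence our lower bounds also apply to linear encoders with a small probability of error.
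\end{rmk}

An $\F$-linear code can also be described by the space $R=B^\perp\subset E\otimes\F^L$ of transmitted forms. Its rate is $\dim R/L$, and \eqref{eq decode} becomes
\begin{equation}\label{eq decode dual}
U_k\otimes\F^L\subset R+V_k\otimes\F^L .
\end{equation}
For $q\geq K$, a vector space over $\F$ is not the union of $K$ proper subspaces. So the $V_k$ have a common complement, which can be built one vector at a time. Taking it for $R$ proves $\Dlin\leq d-s$. The bound $\Delta\geq m$ holds because $x|_{U_k}$ takes $q^{mL}$ values once $x|_{V_k}$ is fixed.

\begin{lem}\label{lem extension}
Let $\Fb$ be an algebraic closure of $\F$. If an $\Fb$-subspace $R\subset E\otimes\Fb^L$ satisfies \eqref{eq decode dual} over $\Fb$ for all $k$, then $\Dlin\leq\dim R/L$.
\end{lem}

\begin{proof}
The subspace is defined over a finite extension $\F'$, say of degree $t$. Identifying $\F'^L$ with $\F^{tL}$ gives a solution of \eqref{eq decode dual} over $\F$ with block length $tL$ and dimension $t\dim R$.
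\end{proof}

A polynomial has \emph{multiplicity at least $\mu$} at a point if it lies in the $\mu$-th power of the maximal ideal of that point.

\begin{lem}\label{lem corank}
Let $M$ be a square matrix of polynomials. If $M(P)$ has corank at least $\mu$, then $\det M$ has multiplicity at least $\mu$ at $P$.
\end{lem}

\begin{proof}
After constant invertible row operations, $\mu$ rows of $M$ vanish at $P$.
\end{proof}

The next estimate is due to Waldschmidt \cite{Wal} and Skoda \cite{Sko} over $\mathbb C$. It follows from the containment theorem for symbolic powers \cite{ELS,HH}. Over a finite field the Frobenius argument of Hochster and Huneke \cite{HH} is short enough to be given in full.

\begin{lem}\label{lem frobenius}
Let $Z\subset\F_0^N$ be a set on which no non-zero polynomial of degree less than $D$ vanishes. If $0\neq h\in\F_0[t_1,\dots,t_N]$ has multiplicity at least $\mu$ at every point of $Z$, then
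\[
D\mu\leq N\deg h .
\]
\end{lem}

\begin{proof}
Assume $\mu\geq1$. Let $Q$ be a power of $|\F_0|$ and let $a=\lceil NQ/\mu\rceil$. Sorting the monomials by their exponents modulo $Q$, write
\[
h^a=\sum_{\alpha\in\{0,\dots,Q-1\}^N}t^\alpha\, g_\alpha(t_1^Q,\dots,t_N^Q),
\qquad Q\deg g_\alpha\leq a\deg h .
\]
Fix $P\in Z$. The multiplicity of $h^a$ at $P$ is at least $NQ$, so $h^a$ lies in the ideal $J$ generated by the elements
\[
(t_i-P_i)^Q=t_i^Q-P_i,\qquad 1\leq i\leq N .
\]
On the other hand, $h^a\equiv\sum_\alpha g_\alpha(P)t^\alpha$ modulo $J$, and the $t^\alpha$ form a basis of the quotient by $J$. Hence $g_\alpha(P)=0$ for all $\alpha$.

Some $g_\alpha$ is non-zero. As it vanishes on $Z$, we get $D\leq a\deg h/Q$. Now let $Q\to\infty$.
\end{proof}

We also use the Schwartz--Zippel bound \cite{Sch}: a non-zero polynomial of degree $e$ vanishes at a uniformly random point of $\F_0^N$ with probability at most $e/|\F_0|$.

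\section{Linear codes}\label{sec linear}

The goal of this section is the following lower bound.

\begin{thrm}[=Theorem \ref{thm linear}]
Let $[\F:\F_0]=n$, $N=nud$ and $D=\lfloor K^{1/N}\rfloor$. With probability at least $1-KD/|\F_0|$, a random instance satisfies
\begin{equation}\label{eq main}
\Delta_{\F_0}\geq (d-s)\Big(1-\frac{Nu}{mD}\Big).
\end{equation}
\end{thrm}

Since the block length is unbounded, we need a single condition on the instance that controls all $L$ together. Choose an $\F_0$-basis of $E$. This identifies $E^u$ with $\F_0^N$, and so an ordered $\F$-basis of $U_k$ becomes a point $P_k\in\F_0^N$.

\begin{prop}\label{prop deterministic}
Assume that $U_1,\dots,U_K$ have bases $P_1,\dots,P_K$ such that no non-zero polynomial of degree less than $D$ vanishes at all the $P_k$. Then \eqref{eq main} holds for every choice of the $V_k\subset U_k$.
\end{prop}

Fix an $\F_0$-linear code of block length $L$, with kernel $B$. For $v\in E$, let $M(v)$ be the matrix over $\F_0$ of the evaluation map
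\[
B\longrightarrow\F^L\cong\F_0^{nL},\qquad (x_1,\dots,x_L)\longmapsto (x_1(v),\dots,x_L(v)).
\]
Its entries are $\F_0$-linear forms in the $nd$ coordinates of $v$. Let $M(v_1,\dots,v_j)$ be the matrix obtained by stacking $M(v_1),\dots,M(v_j)$. For $v_i\in E$, its kernel is the set of $x\in B$ that vanish on the $\F$-span of the $v_i$.

Denote by $r_j$ the rank of $M(v_1,\dots,v_j)$ when all $jnd$ coordinates are independent indeterminates. Every specialization has rank at most $r_j$. Counting rows, and specializing to a basis of $E$, we find
\begin{equation}\label{eq ranks}
r_j\leq jnL,\qquad \dim_{\F_0}B\leq r_d .
\end{equation}
The proof of Proposition \ref{prop deterministic} has two steps. Lemma \ref{lem flat} shows that the sequence $(r_j)$ barely grows between $s$ and $u$. Lemma \ref{lem concave} shows that it cannot grow any faster afterwards.

\begin{lem}\label{lem flat}
Under the assumption of Proposition \ref{prop deterministic},
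\[
r_u-r_s\leq\frac ND\,r_u .
\]
\end{lem}

\begin{proof}
We may assume $r_u>r_s$. Let $h$ be a non-zero minor of size $r_u$ of $M(v_1,\dots,v_u)$. It is a polynomial of degree $r_u$ in $N$ variables.

By \eqref{eq decode}, the matrix $M(P_k)$ has the same kernel as the matrix attached to a basis of $V_k$. Therefore $\rank M(P_k)\leq r_s$. By Lemma \ref{lem corank}, $h$ has multiplicity at least $r_u-r_s$ at each $P_k$. Lemma \ref{lem frobenius} gives $D(r_u-r_s)\leq Nr_u$.
\end{proof}

\begin{lem}\label{lem concave}
The sequence $(r_j)$ is concave. In particular,
\[
r_d\leq r_s+\frac{d-s}{m}\,(r_u-r_s).
\]
\end{lem}

\begin{proof}
Work over the field of rational functions in the coordinates of $v_1,\dots,v_{j+1}$. The row spaces of
\[
M(v_1,\dots,v_{j-1},v_j)\quad\text{and}\quad M(v_1,\dots,v_{j-1},v_{j+1})
\]
both have dimension $r_j$. Their sum has dimension $r_{j+1}$, and their intersection has dimension at least $r_{j-1}$. Thus $r_{j+1}+r_{j-1}\leq2r_j$. Since $s<u<d$, the average increment on $[s,d]$ is at most the average increment on $[s,u]$.
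\end{proof}

\begin{proof}[Proof of Proposition \ref{prop deterministic}]
The two lemmas and \eqref{eq ranks} give
\[
\frac{\dim_{\F_0}B}{nL}\leq s+\frac{d-s}{m}\cdot\frac{Nu}{D}.
\]
Subtracting from $d$ bounds the rate of the code as in \eqref{eq main}, whatever $L$ is.
\end{proof}

It remains to check the assumption for a random instance.

\begin{proof}[Proof of Theorem \ref{thm linear}]
Draw $P_1,\dots,P_K$ independently and uniformly from $E^u=\F_0^N$. Let $I_k$ be the space of polynomials of degree less than $D$ that vanish at $P_1,\dots,P_k$. Then $\dim I_0\leq D^N\leq K$. If $I_{k-1}\neq0$, the Schwartz--Zippel bound shows that $I_k=I_{k-1}$ with probability at most $(D-1)/|\F_0|$. Hence $I_K=0$ outside an event of probability at most $K(D-1)/|\F_0|$.

The $u$ vectors forming $P_k$ are linearly dependent over $\F$ with probability at most
\[
\sum_{i=0}^{u-1}q^{i-d}\leq\frac1q\leq\frac1{|\F_0|}.
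\]
In that case redraw $P_k$ until they are independent. The resulting spans $U_k$ are independent and uniform. With probability at least $1-KD/|\F_0|$, nothing is redrawn and $I_K=0$. Proposition \ref{prop deterministic} then applies.
\end{proof}

\begin{rmk}
The degree $n$ plays the part of channel diversity in wireless interference alignment. Restrictions on linear alignment with bounded diversity were obtained in that setting by Li and \"Ozg\"ur \cite{LO}, by other methods.
\end{rmk}

\section{Non-linear codes}\label{sec nonlinear}

We prove Theorem \ref{thm nonlinear} in a slightly stronger form, in which only the side information is random.

\begin{thrm}\label{thm nonlinear strong}
Fix $d,s,m,K$ and $\varepsilon>0$. Let $U_1,\dots,U_K$ be arbitrary, and choose the $V_k\subset U_k$ uniformly at random. With probability tending to $1$ as $q\to\infty$, uniformly in the $U_k$, there is a code of block length one and rate at most $dm/u+\varepsilon$.
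\end{thrm}

The codes of \cite{CJ,YJ} use subspaces spanned by monomials in the coefficients, which are almost invariant under multiplication by those coefficients. We replace subspaces by progressions, as is done over the reals in \cite{MOMK}. Progressions have also been used over prime fields by Con and Tamo \cite{CT}, for the repair of Reed--Solomon codes.

\begin{lem}\label{lem folner}
Let $r,d\geq1$ be integers and let $0<\eta<\theta<1$. If $q$ is large enough in terms of these data, then for any $\alpha_1,\dots,\alpha_r\in\F$ there are sets $A,A'\subset\F$ such that:
\begin{enumerate}
\item $|A|\geq\frac12q^{\theta-2\eta}$ and $|A'|\leq q^\theta$;
\item any sum of $d$ terms of the form $\alpha_i(a-b)$, with $a,b\in A$, lies in $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find small sets with property (2) whose sizes have almost equal logarithms. Choose an integer $T$ with $(1+\eta)^T>2(T+1)^r$, and put $\delta=\eta/(2(T+1)^r)$.

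Identify the additive group of $\F$ with $\F_p^\nu$. Consider $\F$ itself and the boxes
\[
\F_p^j\times\{-c,\dots,c\}\times\{0\}^{\nu-j-1},\qquad 0\leq j<\nu,\quad 1\leq 2c+1\leq p .
\]
Their sizes run from $1$ to $q$, and consecutive sizes differ by a factor at most $3$. So one of them, say $S$, satisfies $q^\delta/3\leq|S|\leq q^\delta$. It is symmetric and contains $0$, and its $b$-fold sumset $S^{(b)}$ has at most $b|S|$ elements.

For $0\leq t\leq T$ define the sumset
\[
G_t=\sum_{e\in\mathbb Z_{\geq0}^r,\ e_1+\dots+e_r\leq t}\alpha_1^{e_1}\cdots\alpha_r^{e_r}\,S^{((2d)^t)} .
\]
Then $S=G_0\subset G_1\subset\dots\subset G_T$. Moreover, any sum of $d$ terms $\alpha_i(a-b)$ with $a,b\in G_t$ lies in $G_{t+1}$. For large $q$ we have $|S|\geq(2d)^T$, and hence
\[
|G_T|\leq|S|^{2(T+1)^r}\leq q^\eta .
\]
By the choice of $T$, some $t<T$ satisfies $|G_{t+1}|\leq|G_t|^{1+\eta}$. Write $G=G_t$ and $G'=G_{t+1}$.

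Next we enlarge these sets. Let $h\geq1$ be the largest integer with $|G'|^h\leq q^\theta$, and put $H=|G|^h$. Since $|G'|\leq q^\eta$,
\[
q\geq H\geq q^{(\theta-\eta)/(1+\eta)}\geq q^{\theta-2\eta}.
\]
For a uniformly random $\gamma\in\F^h$, consider the map $G^h\to\F$ given by $g\mapsto\sum_i\gamma_ig_i$. The expected number of ordered pairs with equal images is at most $H+H^2/q\leq2H$. Fix $\gamma$ for which there are at most $2H$ such pairs. By the Cauchy--Schwarz inequality, the image has at least $H/2$ elements. The sets
\[
A=\gamma_1G+\dots+\gamma_hG,\qquad A'=\gamma_1G'+\dots+\gamma_hG'
\]
satisfy (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nonlinear strong}]
Choose bases of $E$ and of each $U_k$. Restriction to $U_k$ is then a matrix $C_k:\F^d\to\F^u$. Choose $\eta>0$ with $2\eta<s/u$ and $4d\eta\leq\varepsilon$. Apply Lemma \ref{lem folner} to the $Kud$ entries of the $C_k$, with $\theta=s/u-\eta$. The set $Y=A^d\subset E^*$ satisfies
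\[
|C_k(Y-Y)|\leq|A'|^u\leq q^{s-\eta u},\qquad \log_q|Y|\geq \frac{ds}u-3d\eta-o(1).
\]
It does not depend on the $V_k$.

A given non-zero element of $U_k^*$ vanishes on $V_k$ with probability $(q^m-1)/(q^u-1)\leq q^{-s}$. Therefore, with probability at least $1-Kq^{-\eta u}$, we have for every $k$
\begin{equation}\label{eq good}
y\in Y-Y,\quad y|_{V_k}=0\quad\Longrightarrow\quad y|_{U_k}=0 .
\end{equation}

We pass from $Y$ to a code by the usual covering argument; see \cite{AHLSW}. If $J>(d\ln q)\,q^d/|Y|$, then $J$ independent random translates of $Y$ leave fewer than one point of $E^*$ uncovered on average. So some $J$ translates cover $E^*$. Take the least such $J$, and let $\Phi(x)$ be the index of the first translate containing $x$.

If $\Phi(x)=\Phi(x')$, then $x-x'\in Y-Y$. Thus \eqref{eq good} says that $\Phi$ is a code. For large $q$ its rate is at most
\[
\log_qJ\leq d-\frac{ds}u+3d\eta+o(1)\leq\frac{dm}u+\varepsilon .\qedhere
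\]
\end{proof}

We can now compare the two kinds of codes.

\begin{proof}[Proof of Corollary \ref{cor gap}]
Part (1) follows from \eqref{eq trivial}, Theorem \ref{thm linear} with $\F_0=\F_p$, and Theorem \ref{thm nonlinear}.

In part (2) we have $N=ud\leq d^2$. Hence $D\geq d^4$ and $Nu/D\leq1/d$. For any fixed $\varepsilon>0$, with probability tending to $1$,
\[
\Dlin\geq(d-s)\Big(1-\frac1d\Big),\qquad\Delta\leq\frac du+\varepsilon .
\]
Since $d-s=\lceil d/2\rceil$, $u=\lfloor d/2\rfloor+1$ and $d\geq3$,
\[
\frac{(d-s)u}{d}\Big(1-\frac1d\Big)\geq\Big(\frac d4+\frac12\Big)\Big(1-\frac1d\Big)>\frac d4 .
\]
Taking $\varepsilon$ small gives the claim.
\end{proof}

\section{Speed of convergence}\label{sec speed}

In this section $m=1$, $s=d-2$ and $K\geq2$, so the limit in Theorem \ref{thm linear} is $2$. Write
\[
U_k=\ker\lambda_k,\qquad V_k=\ker\lambda_k\cap\ker\xi_k,\qquad\lambda_k,\xi_k\in E^* .
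\]
In the projective space of lines in $E^*$, an instance consists of $K$ points $\lambda_k$ and $K$ lines $\ell_k=\langle\lambda_k,\xi_k\rangle$. We assume that
\begin{equation}\label{eq lines}
\lambda_l\notin\ell_k\qquad\text{for all }l\neq k .
\end{equation}

We begin with the planar case.

\begin{prop}\label{prop plane}
Let $d=3$. Assume \eqref{eq lines}, and assume that no three of the $\lambda_k$ are collinear. Then $\Dlin=2-1/(K-1)$.
\end{prop}

\begin{proof}
Let $B$ be the kernel of an $\F$-linear code of block length $L$. For $v\in E$, let $M^*(v):\F^L\to B^*$ be the transpose of evaluation at $v$. Let $W_k\subset B^*$ be the sum of the images of $M^*(v)$ over $v\in U_k$. If $v_k$ spans $V_k$, then \eqref{eq decode} says that $W_k$ is the image of $M^*(v_k)$. In particular $\dim W_k\leq L$.

Fix $k$ for which $a=\dim W_k$ is largest. The pencil $M^*(v):\F^L\to W_k$, $v\in U_k$, has a non-zero minor of size $a$, which is a binary form of degree $a$. For $l\neq k$, let $v_{kl}$ span $U_k\cap U_l$. These are $K-1$ distinct points of the projective line of $U_k$. By Lemma \ref{lem corank},
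\[
\sum_{l\neq k}\big(a-\rank M^*(v_{kl})\big)\leq a .
\]
So some $l$ satisfies $\dim(W_k\cap W_l)\geq a-a/(K-1)$. As $U_k+U_l=E$, we have $B^*=W_k+W_l$, and therefore
\[
\dim B\leq a+\frac a{K-1}\leq\frac{KL}{K-1}.
\]
The rate is thus at least $3-K/(K-1)=2-1/(K-1)$.

For the opposite inequality take $L=K-1$ and
\[
B=\big\{(w_1\lambda_1-w_K\lambda_K,\ \dots,\ w_{K-1}\lambda_{K-1}-w_K\lambda_K)\ :\ w\in\F^K\big\}.
\]
This space has dimension $K$. If an element of $B$ vanishes on $v_k$, then the $K$ numbers $w_l\lambda_l(v_k)$ are all equal, and the one with $l=k$ is zero. By \eqref{eq lines}, $w_l=0$ for $l\neq k$. Every component of the element is then a multiple of $\lambda_k$, so \eqref{eq decode} holds. The rate is $3-K/(K-1)$.
\end{proof}

In higher dimension we obtain codes from hypersurfaces through the $\lambda_k$. We need the classical linearization of a form by generalized Clifford algebras \cite{Chi,BH}.

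\begin{lem}\label{lem clifford}
Let $f$ be a form of degree $e\geq2$ over $\Fb$, with $p\nmid e$. There is a square matrix $X$ of linear forms with $X^e=f\cdot I$.
\end{lem}

\begin{proof}
If $f$ is a product of $e$ linear forms, take the cyclic shift matrix weighted by the factors. It is therefore enough to treat a sum $f+g$, given $X^e=fI$ and $Y^e=gI$.

Let $\zeta$ be a primitive $e$-th root of unity. Let $C,S$ be the clock and shift matrices of size $e$, so that $C^e=S^e=I$ and $SC=\zeta CS$. The Gaussian binomial coefficients $\binom ej_\zeta$ vanish for $0<j<e$. Hence
\[
(X\otimes I\otimes C+I\otimes Y\otimes S)^e=(f+g)I .\qedhere
\]
\end{proof}

\begin{prop}\label{prop clifford code}
Let $e\geq2$ with $p\nmid e$. Assume \eqref{eq lines}, and assume that the $\lambda_k$ impose independent conditions on forms of degree $e-1$. Then $\Dlin\leq2-e^{-2}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem extension} we may work over $\Fb$.

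We first choose two hypersurfaces. Let $\mathcal I$ be the space of forms of degree $e$ on $E^*$ that vanish at all the $\lambda_k$. Choose forms $g_k$ of degree $e-1$ with $g_k(\lambda_k)=1$ and $g_k(\lambda_l)=0$ for $l\neq k$.

The system $\mathcal I$ has no base point $z$ other than the $\lambda_k$. Indeed, if $g_k(z)\neq0$ for some $k$, multiply $g_k$ by a linear form vanishing at $\lambda_k$ but not at $z$. Otherwise take $g$ of degree $e-1$ with $g(z)\neq0$, and multiply $g-\sum_kg(\lambda_k)g_k$ by a linear form not vanishing at $z$.

Also, the product of $g_k$ with a linear form vanishing at $\lambda_k$ but not at $\xi_k$ has a simple zero at $\lambda_k$ along $\ell_k$. So if we take first a general $f\in\mathcal I$ and then a general $f'\in\mathcal I$, condition \eqref{eq lines} ensures that for every $k$:
\begin{itemize}
\item $f(\xi_k)\neq0$ and $f'(\xi_k)\neq0$;
\item the restriction of $f$ to $\ell_k$ has a simple zero at $\lambda_k$;
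\item $\lambda_k$ is the only common zero of $f$ and $f'$ on $\ell_k$.
\end{itemize}

Let $X,X'$ be given by Lemma \ref{lem clifford} for $f,f'$. Put $A=X\otimes I$ and $A'=I\otimes X'$, let $L$ be their common size, and set
\[
\Psi(x)=\big(A(x)\ \ A'(x)\big):\ \Fb^{2L}\longrightarrow\Fb^L .
\]

We claim that $\Psi(\xi_k)$ maps $\ker\Psi(\lambda_k)$ onto $\Fb^L$. Drop the index $k$, and let $\psi$ be a row vector annihilating the image. Then $\psi\Psi(\xi)=\varphi\Psi(\lambda)$ for some row vector $\varphi$. This means that
\[
\psi=\varphi T=\varphi T',\qquad\text{where}\quad T=A(\lambda)A(\xi)^{-1},\quad T'=A'(\lambda)A'(\xi)^{-1}.
\]
The matrices $T$ and $T'$ commute. Hence the space $Z$ of row vectors on which they agree is invariant under both. An eigenvalue $\tau$ of $T$ on $Z$ satisfies $f(\lambda-\tau\xi)=f'(\lambda-\tau\xi)=0$, so $\tau=0$. Thus $Z$ lies in the generalized kernel of $T$.

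Since $(\det A)^e=f^L$ and the zero of $f$ is simple, the eigenvalue $0$ of $T$ has algebraic multiplicity $L/e$. Its geometric multiplicity is the corank of $A(\lambda)$, which is at least $L/e$ because $A(\lambda)^e=0$. So $T$ vanishes on its generalized kernel. Consequently $\psi=\varphi T=0$, as claimed.

Finally we discard part of the domain of $\Psi$. We have
\[
\coker\Psi(\lambda_k)=\coker X(\lambda_k)\otimes\coker X'(\lambda_k),
\]
and this space has dimension at least $\delta=\lceil L/e^2\rceil$. Together with the claim, this shows that $Z_k=\ker\Psi(\lambda_k)\cap\ker\Psi(\xi_k)$ has dimension at least $\delta$. A general subspace $R_0\subset\Fb^{2L}$ of codimension $\delta$ satisfies $R_0+Z_k=\Fb^{2L}$ for all $k$. Therefore $\Psi(\xi_k)$ still maps $R_0\cap\ker\Psi(\lambda_k)$ onto $\Fb^L$.

Each $z\in R_0$ defines a linear map $x\mapsto\Psi(x)z$, that is, an element of $E\otimes\Fb^L$. Let $R$ be the space of these elements. Such an element lies in $U_k\otimes\Fb^L$ exactly when $\Psi(\lambda_k)z=0$, and its class modulo $V_k\otimes\Fb^L$ is then $\Psi(\xi_k)z$. Hence $R$ satisfies \eqref{eq decode dual}, and $\dim R\leq2L-L/e^2$.
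\end{proof}

\begin{proof}[Proof of Theorem \ref{thm speed}]
Let $e\geq2$ be the least integer prime to $p$ such that $\binom{e+d-2}{d-1}\geq K$. Then $e\leq C_dK^{1/(d-1)}$ for a constant $C_d$. By the Schwartz--Zippel bound, the following hold with probability tending to $1$ as $q\to\infty$: condition \eqref{eq lines} is satisfied, no three $\lambda_k$ are collinear, and the $\lambda_k$ impose independent conditions in degree $e-1$. Part (1) now follows from Proposition \ref{prop plane}, and part (2) from Proposition \ref{prop clifford code}.
\end{proof}

\end{document}
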